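\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\sub}{\prec\!\prec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The sharp Fuglede theorem for elementary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A_j)$ and $(B_j)$ be two commuting $n$-tuples of normal operators. We find the exact singular value threshold for the implication
$\sum A_jXB_j=0\Rightarrow\sum A_j^*XB_j^*=0$.
For $n=3$ it holds for compact $X$ and fails for bounded $X$. For $n\ge4$ it holds in the Schatten class $\Sc_p$ if and only if $p\le 2(n-1)/(n-3)$. We also prove an optimal weak type estimate and a H\"older type estimate in non-commutative $L_p$-spaces. For $n\ge 3$, the only symmetric space over a type II factor in which a linear estimate holds is $L_2$.
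\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Fuglede and Putnam \cite{Fug,Put}, the equations $AX-XB=0$ and $A^*X-XB^*=0$ have the same bounded solutions whenever $A$ and $B$ are normal. The quantitative form of this theorem is now well understood. Potapov, Sukochev, Tomskova and Zanin \cite{PSTZ} proved that a symmetric operator space admits an estimate $\|[A^*,X]\|\le C\|[A,X]\|$ exactly when its Boyd indices are non-trivial. Their proof of sufficiency rests on a weak type $(1,1)$ inequality.

Much less is known about equations with more than two terms.

\begin{defi}
A normal elementary operator of length $n$ is a map
\[
\Delta X=\sum_{j=1}^nA_jXB_j,
\]
where each of $A=(A_j)$ and $B=(B_j)$ is a commuting tuple of bounded normal operators. Its formal adjoint is $\tD X=\sum_{j=1}^nA_j^*XB_j^*$. We call $\Delta$ normalised if $\sum|A_j|^2\le1$ and $\sum|B_j|^2\le1$.
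\end{defi}

Weiss \cite{W81,W83} raised the problem of extending Fuglede's theorem to these operators. He proved that $\|\Delta X\|_2=\|\tD X\|_2$ for all bounded $X$ if $n\le2$, and for any $n$ if both sides are finite. Shulman \cite{Sh} showed that in general $\Delta X=0$ does not imply $\tD X=0$, the obstruction being the failure of spectral synthesis. Shulman and Turowska \cite{ST} recovered Weiss's equality when the joint spectrum of one of the tuples has dimension at most two. Shulman, Todorov and Turowska \cite{STT} found, for each $p>2$, a counterexample with $X\in\Sc_p$.

To our knowledge, the shortest length of a counterexample has not been determined, and neither has the critical Schatten exponent for any length $n\geq3$. We determine both. The critical exponent is given by
\[
\frac1{p_n}=\frac12-\frac1{n-1}.
\]
Weiss's equality holds if the singular values of $X$ are $o(k^{-1/p_n})$, while even the equality of kernels can fail if they are $O(k^{-1/p_n})$ (Theorem \ref{thm1}). In particular, Fuglede's theorem fails already for three terms. No assumption is made on the spectra. After a scaling they have real dimension at most $2n-2$, and dimension arguments of the kind used in \cite{ST} lead only to the range $\frac12-\frac1p\le\frac1{2n-2}$.

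We then turn to the quantitative questions that \cite{PSTZ} settles for commutators. Theorem \ref{thm2} gives the optimal counterpart of the weak type $(1,1)$ inequality. Theorem \ref{thm3} shows that smallness of $\Delta X$ implies smallness of $\tD X$ in $L_p$ over any semifinite algebra when $|\frac1p-\frac12|<\frac1{n-1}$. By Theorem \ref{thm4}, the dependence is not linear unless $p=2$: for three or more terms, the Boyd index criterion over a type II factor is replaced by the condition $E=L_2$.

The main new tool is Lemma \ref{key}. It approximates the kernel $\overline{\sum a_jb_j}/\sum a_jb_j$ by kernels of low rank, at the optimal rate, with respect to an arbitrary product measure. Its proof divides random polynomials by linear forms. Low rank approximation was used for divided differences by Nazarov and Peller \cite{NP}, and our rate has a real counterpart in the discrepancy of half-spaces \cite{Mat}. Other borrowed ideas are credited where they are used.

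The results are stated in Section \ref{main} and derived there from lemmas proved afterwards. Sections \ref{suffI} and \ref{suffII} contain the positive estimates, and Sections \ref{necI} and \ref{necII} the examples.

\section{Preliminaries}

Throughout, $d=n-1\ge1$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection*{Ideals and symmetric spaces}
Let $H$ be a separable infinite-dimensional Hilbert space. For $X\in B(H)$ and $k\ge1$, let $\mu(k,X)$ be the distance from $X$ to the operators of rank less than $k$. We put
\[
\|X\|_{(N)}=\Big(\sum_{k=1}^N\mu(k,X)^2\Big)^{1/2},\qquad \|X\|_{r,\infty}=\sup_k k^{1/r}\mu(k,X).
\]
The latter quasi-norm defines the ideal $\Sc_{r,\infty}$. It is equivalent to a complete norm if $r>1$.

For a von Neumann algebra $\M$ with a faithful normal semifinite trace $\tau$, we use the spaces $L_p(\M)$, the singular value function $\mu(X)$ and the symmetric Banach spaces $E(\M)$ as in \cite{DPS,PSTZ}. The trace of a II$_1$ factor is normalised. We write $X\sub Y$ if $\int_0^t\mu(X)\le\int_0^t\mu(Y)$ for all $t$. This relation is preserved by direct sums. By Ky Fan's theorem, every symmetric norm is monotone for $\sub$ on step functions with finitely many rational breakpoints.

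\subsection*{Double operator integrals}
Let $A,B$ be commuting normal $n$-tuples in $\M$. Their joint spectral measures act on $L_2(\M)$ by left and right multiplication. This defines a $*$-homomorphism $\varphi\mapsto T_\varphi$ from the bounded Borel functions on the product of the joint spectra to $B(L_2(\M))$, with $T_{f(a)g(b)}Z=f(A)Zg(B)$. Set
\[
\ell(a,b)=\ell_a(b)=\sum_{j=1}^na_jb_j,\qquad \Omega=\bar\ell/\ell,
\]
with $\Omega=0$ where $\ell=0$. On $L_2(\M)$ we have $\Delta=T_\ell$ and $\tD=T_{\bar\ell}=T_\Omega\Delta$.

A function $K\in L_2(\sigma\times\nu)$ has \emph{rank at most} $N$ if it is a sum of $N$ products $f(a)g(b)$ with $f\in L_2(\sigma)$ and $g\in L_2(\nu)$. This is the case if all the functions $K(a,\cdot)$ lie in one space of dimension $N$.

\section{Main results}\label{main}

\begin{thm}\label{thm1}
\textup{(i)} Let $\Delta$ be a normal elementary operator of length $n\ge2$, and let $X\in B(H)$ satisfy
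\begin{equation}\label{star}
\liminf_{N\to\infty}N^{-\frac2{n-1}}\sum_{k=1}^N\mu(k,X)^2=0.
\end{equation}
Then $\|\tD X\|_2=\|\Delta X\|_2$, infinite values being allowed. In particular, $\Delta X=0$ if and only if $\tD X=0$.

\textup{(ii)} For every $n\ge3$ there are a normal elementary operator $\Delta$ of length $n$ and a self-adjoint $X$ with $\mu(k,X)\asymp k^{-1/p_n}$ such that $\Delta X=0$ and $\tD X\notin\Sc_2$. For this $X$ the sequence in \eqref{star} is bounded.
\end{thm}

\begin{proof}
Lemma \ref{identity} gives $\|\tD X\|_2\le\|\Delta X\|_2$. Exchanging $\Delta$ and $\tD$ proves (i). Part (ii) is Lemma \ref{examples}(i).
\end{proof}

Say that an ideal $\mathcal I$ of $B(H)$ has \emph{property} $F_n$ if $\Delta X=0$ implies $\tD X=0$ for all $X\in\mathcal I$ and all normal elementary operators $\Delta$ of length $n$.

\begin{cor}
$B(H)$ has $F_n$ if and only if $n\le2$. The compact operators have $F_n$ if and only if $n\le3$. For $n\ge4$, the class $\Sc_p$ has $F_n$ if and only if $p\le p_n=\frac{2(n-1)}{n-3}$.

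More generally, let $n\ge4$ and let $\mathcal I$ be an ideal such that $X\in\mathcal I$ and $|Y|^2\sub|X|^2$ imply $Y\in\mathcal I$. Then $\mathcal I$ has $F_n$ if and only if $\Sc_{p_n,\infty}\not\subset\mathcal I$.
\end{cor}

\begin{proof}
Condition \eqref{star} always holds for $n=2$. For $n\ge3$ it holds if $\mu(k,X)=o(k^{-1/p_n})$. If it fails, then $(ck^{-2/p_n})_{k\ge1}\sub|X|^2$ for some $c>0$. Now apply Theorem \ref{thm1}.
\end{proof}

\begin{thm}\label{thm2}
Let $n\ge3$ and $r_n=2(n-1)/n$. For every normal elementary operator $\Delta$ of length $n$ and every $X$ satisfying \eqref{star},
\[
\|\tD X\|_{r_n,\infty}\le C_n\|\Delta X\|_1 .
\]
The ideal $\Sc_{r_n,\infty}$ cannot be replaced by a smaller one, even when $\Delta X$ has rank one.
\end{thm}

\begin{proof}
Combine Lemmas \ref{identity} and \ref{weak}. Optimality is Lemma \ref{examples}(ii).
\end{proof}

\begin{thm}\label{thm3}
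Let $n\ge3$, $1<p<\infty$ and $\theta_p=2-(n-1)|1-\frac2p|$.

\textup{(i)} If $|\frac1p-\frac12|<\frac1{n-1}$, there are $C$ and $\theta\in(0,1)$, depending only on $n$ and $p$, such that
\begin{equation}\label{holder}
\|\tD X\|_p\le C\|\Delta X\|_p^{\theta}\,\|X\|_p^{1-\theta},\qquad X\in L_p(\M),
\end{equation}
for every semifinite $\M$ and every normalised $\Delta$ of length $n$ with coefficients in $\M$. If in addition $|\frac1p-\frac12|>\frac1n$, one can take $\theta=\theta_p$.

\textup{(ii)} If $p>2$ and \eqref{holder} holds in $\Sc_p$ for all such $\Delta$ with some $\theta\in(0,1]$, then $\theta\le\theta_p$. In particular, $p<p_n$.
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{twoterm} by optimising over $J$. In (ii), the case $p>p_n$ is excluded by Theorem \ref{thm1}(ii). For $2<p\le p_n$, Lemma \ref{examples}(iii) gives $1\le CR^{\theta_p-\theta}\log R$ for all $R\ge2$.
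\end{proof}

We do not know whether the range in Theorem \ref{thm3}(i) is optimal on the side $p<2$.

\begin{thm}\label{thm4}
Let $n\ge3$, let $\M$ be a factor of type \textup{II}, and let $E$ be a symmetric Banach function space on $(0,\tau(1))$. There is a constant $c_E$ such that
\begin{equation}\label{linear}
\|\tD X\|_E\le c_E\|\Delta X\|_E,\qquad X\in E(\M),
\end{equation}
for all normal elementary operators of length $n$ with coefficients in $\M$ if and only if $E=L_2$, with equivalent norms. The same inequality holds in $\Sc_p$, $1\le p\le\infty$, if and only if $p=2$.
\end{thm}

\begin{proof}
On $L_2(\M)$ the operator $\Delta$ is normal with adjoint $\tD$, which gives sufficiency. Necessity is Lemma \ref{onlyL2}.
\end{proof}

\section{Proof of sufficiency in $B(H)$}\label{suffI}

Let $\sigma$ and $\nu$ be Borel probability measures on the closed unit ball of $\C^n$. Let $u$ be uniformly distributed on the unit sphere. For $0<\delta\le1$, let $\nu_\delta$ be the law of $b+\delta u$, where $b$ has law $\nu$ and is independent of $u$.

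Let $\Pm_m$ be the space of homogeneous holomorphic polynomials of degree $m$ on $\C^n$, so that $\dim\Pm_m=\binom{m+d}d$. Fix $m\geq1$. Given an inner product on $\Pm_m$, define $k_b\in\Pm_m$ by $P(b)=\langle P,k_b\rangle$. For $a\ne0$, let $\Pi_a$ be the orthogonal projection onto $\Pm_m\ominus\ell_a\Pm_{m-1}$. Put
\[
\gamma(a,b)=\frac{\|\Pi_ak_b\|^2}{\|k_b\|^2},\qquad a,b\ne0.
\]

We use two inner products. The first is adapted to $\nu$. It is the balanced, or radially isotropic, inner product known from \cite{BLY,For}, and we include the variational argument for its existence.

\begin{lem}\label{balanced}
There is an inner product on $\Pm_m$ for which
\[
\int\gamma(a,b)\,d\nu_\delta(b)=\frac d{m+d}\quad\text{for every }a\ne0.
\]
\end{lem}

\begin{proof}
Start with any inner product. We claim that
\begin{equation}\label{jensen}
\int\log|P|\,d\nu_\delta\ge\log\|P\|-C,\qquad P\in\Pm_m,
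\end{equation}
with $C$ independent of $P$. Choose orthonormal coordinates in which the maximum of $|P|$ on the unit sphere is attained at the first basis vector $e_1$. As a polynomial in $u_1$, the function $P(b+\delta u)$ has leading term $P(e_1)\delta^mu_1^m$. By Jensen's formula, the mean of $\log|P(b+\delta u)|$ over $\arg u_1$ is at least $\log|P(e_1)|+m\log|\delta u_1|$. Since $\log|u_1|$ is integrable, \eqref{jensen} follows. In particular, zero sets of non-zero elements of $\Pm_m$ are $\nu_\delta$-null.

For a positive definite operator $S$ on $\Pm_m$, put $F(S)=\int\log\langle Sk_b,k_b\rangle\,d\nu_\delta(b)$. This function is finite and continuous. Applying \eqref{jensen} to a top eigenvector of $S$ gives $F(S)\ge\log\|S\|-2C$. Hence $F$ attains its minimum on $\{\det S=1\}$ at some $S_0$. After replacing the inner product by $\langle S_0^{-1}\cdot,\cdot\rangle$, we may assume that $S_0=1$.

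Now $\rank\Pi_a/\dim\Pm_m=d/(m+d)$, so $\Pi_a-\frac d{m+d}$ has trace zero. The derivative of $F(\exp(t(\Pi_a-\frac d{m+d})))$ therefore vanishes at $t=0$. This is the required identity.
\end{proof}

The second inner product is the unitarily invariant one, in which the monomials $\binom m\alpha^{1/2}b^\alpha$ are orthonormal. We mark the objects associated with it by a prime. In coordinates where $\ell_a=|a|b_1$, the range of $\Pi_a'$ is spanned by the monomials not involving $b_1$. Thus
\[
\gamma'(a,b)=\Big(1-\frac{|\ell(a,b)|^2}{|a|^2|b|^2}\Big)^m .
\]
Put $w=1+m|\ell|^2$. Since $mt(1-t)^m\le1$ on $[0,1]$, we obtain
\begin{equation}\label{fock}
w(a,b)\gamma'(a,b)\le5,\qquad 0<|a|\le1,\quad 0<|b|\le2.
\end{equation}

The next lemma turns $\gamma$ into the second moment of a random kernel of rank $O(m^d)$.

\begin{lem}\label{gauss}
Fix an inner product on $\Pm_m$, and let $G_1,G_2$ be independent standard complex Gaussian vectors in $\Pm_m$. Put
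\[
h_i=\frac{\overline{G_i}}{|G_1|^2+|G_2|^2},\qquad
\rho(a,b)=\sum_{i=1}^2h_i(b)\,(\Pi_aG_i)(b),
\]
with $h_i=0$ where the denominator vanishes. Then $\mathbb E|\rho(a,b)|^2=\gamma(a,b)$ for all $a,b\ne0$.
\end{lem}

\begin{proof}
Write $\gamma=\gamma(a,b)$ and $e=k_b/\|k_b\|$. Then $\Pi_ae=\gamma e+\sqrt{\gamma(1-\gamma)}\,e'$ for a unit vector $e'\perp e$. The four variables $x_i=\langle G_i,e\rangle$ and $y_i=\langle G_i,e'\rangle$ are independent standard complex Gaussians, and
\[
\rho(a,b)=\gamma+\sqrt{\gamma(1-\gamma)}\;\frac{\bar x_1y_1+\bar x_2y_2}{|x_1|^2+|x_2|^2}.
\]
The denominator has density $te^{-t}$, so its reciprocal has mean $1$. Hence $\mathbb E|\rho|^2=\gamma^2+\gamma(1-\gamma)=\gamma$.
\end{proof}

\begin{lem}\label{key}
For every $N\ge1$ there is $K_N\in L_2(\sigma\times\nu)$ of rank at most $N$ such that
\[
\|\Omega-K_N\|_{L_2(\sigma\times\nu)}\le C_nN^{-\frac1{2d}},\qquad
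\|\bar\ell-\ell K_N\|_{L_2(\sigma\times\nu)}\le C_nN^{-\frac1d}.
\]
The constant does not depend on $\sigma$ and $\nu$.
\end{lem}

\begin{proof}
It suffices to find, for each $m\ge1$, a kernel $K$ of rank at most $8n\dim\Pm_{2m-1}$ with
\begin{equation}\label{goal}
\int w\,|\Omega-K|^2\,d\sigma\,d\nu\le\frac{11d}m .
\end{equation}
Indeed, $\bar\ell-\ell K=\ell(\Omega-K)$, so we can take $m\asymp N^{1/d}$ for large $N$, and $K_N=0$ for the remaining $N$.

Apply Lemma \ref{gauss}, with independent Gaussian vectors, to the inner product of Lemma \ref{balanced} and to the invariant one. This gives random kernels $\rho$ and $\rho'$. Both $G_i-\Pi_aG_i$ and $G'_j-\Pi'_aG'_j$ are divisible by $\ell_a$. Therefore
\[
G_iG_j'-(\Pi_aG_i)(\Pi_a'G_j')=\ell_aQ_{ij,a},\qquad Q_{ij,a}\in\Pm_{2m-1},
\]
and $Q_{ij,a}$ depends continuously on $a\ne0$. Define $K^0(0,b)=0$ and
\[
K^0(a,b)=\overline{\ell(a,b)}\sum_{i,j=1}^2h_i(b)h_j'(b)Q_{ij,a}(b),\qquad a\neq0.
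\]
All the functions $K^0(a,\cdot)$ lie in the span of the spaces $\bar b_kh_ih_j'\Pm_{2m-1}$. This span has dimension at most $4n\dim\Pm_{2m-1}$.

Almost surely $\sum h_iG_i=\sum h_j'G_j'=1$ holds $\nu_\delta$-a.e., and then $K^0=\Omega(1-\rho\rho')$ for $a\ne0$. By independence, Lemma \ref{gauss}, \eqref{fock} and Lemma \ref{balanced},
\[
\mathbb E\int w|\Omega-K^0|^2d\sigma\,d\nu_\delta\le\int_{a\ne0}w\gamma'\gamma\,d\sigma\,d\nu_\delta\le\frac{5d}m.
\]
Fix a realisation of $K^0$ for which the integral is at most $5d/m$.

It remains to return from $\nu_\delta$ to $\nu$. For a function $\varphi$ write
\[
\varphi_{\delta,u}(a,b)=\tfrac12\big(\varphi(a,b+\delta u)+\varphi(a,b+i\delta u)\big).
\]
If $2m\delta^2\le1$, then $w(a,b)\le2w(a,b+\delta u)$ for $|a|\le1$. Since $iu$ and $u$ have the same law,
\[
\int w\,|\Omega_{\delta,u}-K^0_{\delta,u}|^2\,d\sigma\,d\nu\,du\le\frac{10d}m.
\]
Moreover, $\Omega_{\delta,u}\to\Omega$ everywhere as $\delta\to0$. Where $\ell\ne0$ this holds by continuity, and where $\ell=0$ the two terms in $\Omega_{\delta,u}$ cancel. By dominated convergence, for small $\delta$ there is $u$ such that $K=K^0_{\delta,u}$ satisfies \eqref{goal}. Its rank is at most $8n\dim\Pm_{2m-1}$.
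\end{proof}

We now pass from kernels to operators. We may assume that $\Delta$ is normalised. Given unit vectors $\xi,\eta\in H$, let $\sigma$ be the scalar spectral measure of $A$ at $\eta$, and let $\nu$ be that of $B$ at $\xi$. The maps $Uf=f(A)\eta$ and $Vg=g(B)\xi$ are isometries from $L_2(\sigma)$ and $L_2(\nu)$ into $H$.

\begin{lem}\label{identity}
If $X$ satisfies \eqref{star} and $\Delta X\in\Sc_2$, then $\tD X=T_\Omega(\Delta X)$.
\end{lem}

\begin{proof}
For $Z\in B(H)$ and a finite rank kernel $K=\sum f_i(a)g_i(b)$, put
\[
\Lambda_Z(K)=\sum_i\langle ZVg_i,U\bar f_i\rangle .
\]
Then $\Lambda_X(\bar\ell)=\langle(\tD X)\xi,\eta\rangle$ and $\Lambda_X(\ell K)=\Lambda_{\Delta X}(K)$. The Schmidt decomposition of $K$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{pairing}
|\Lambda_Z(K)|\le\|Z\|_{(\rank K)}\|K\|_{L_2(\sigma\times\nu)}.
\end{equation}
So if $Z\in\Sc_2$, then $\Lambda_Z$ extends continuously to $L_2(\sigma\times\nu)$. In that case $\Lambda_Z(\varphi)=\langle(T_\varphi Z)\xi,\eta\rangle$ for bounded Borel $\varphi$, because the two sides are given by complex measures which agree on rectangles.

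Take $K_N$ from Lemma \ref{key}. The kernel $\bar\ell-\ell K_N$ has rank at most $2nN$, and $\|X\|_{(2nN)}\le\sqrt{2n}\,\|X\|_{(N)}$. By \eqref{pairing},
\[
\big|\langle(\tD X)\xi,\eta\rangle-\Lambda_{\Delta X}(K_N)\big|=|\Lambda_X(\bar\ell-\ell K_N)|\le C_nN^{-1/d}\|X\|_{(N)}.
\]
By \eqref{star}, the right-hand side tends to zero along a subsequence. On the other hand, $\Lambda_{\Delta X}(K_N)\to\Lambda_{\Delta X}(\Omega)=\langle T_\Omega(\Delta X)\xi,\eta\rangle$. Since $\xi$ and $\eta$ are arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{weak}
For $n\ge3$ and $Z\in\Sc_1$, we have $\|T_\Omega Z\|_{r_n,\infty}\le C_n\|Z\|_1$.
\end{lem}

\begin{proof}
Since $r_n>1$, it suffices to treat $Z=\langle\cdot,\xi\rangle\eta$ with unit vectors $\xi,\eta$. Then $T_\Omega Z=UWV^*$, where $W:L_2(\nu)\to L_2(\sigma)$ is the integral operator with kernel $\Omega$. By Lemma \ref{key},
\[
\mu(2N,W)\le N^{-1/2}\|\Omega-K_N\|_{L_2(\sigma\times\nu)}\le C_nN^{-\frac12-\frac1{2d}}=C_nN^{-1/r_n}.
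\]
Together with $\|W\|\le1$, this proves the lemma.
\end{proof}

\section{Proof of sufficiency for semifinite algebras}\label{suffII}

A type II algebra has no rank one operators, so a different argument is needed. We reduce $\ell$ to the equation of a complex paraboloid and then follow the Stein--Tomas and Fefferman approach to Bochner--Riesz means \cite{Tom,Fef73}. For related operator-valued results see \cite{Lai,SS}.

Let $d\ge2$. Write points of $\C^d$ as $\zeta=(\zeta_0,\zeta')\in\C\times\C^{d-1}$, and put
\[
x\cdot\zeta=\Re\sum x_j\zeta_j,\qquad q(\zeta')=\frac12\sum_{j\ge1}\zeta_j^2,\qquad Q(\zeta)=\zeta_0-q(\zeta').
\]
For $\chi\in C_c^\infty(\C^{d-1})$ and a bounded, rapidly decaying function $v$ on $\C$, let $k_{v,\chi}(x)=v(x_0)I_\chi(x)$, where
\[
I_\chi(x)=(2\pi)^{2-2d}\int e^{-i\Re(x_0q(\zeta'))-ix'\cdot\zeta'}\chi(\zeta')\,d\zeta'.
\]
Fourier inversion in $x'$ gives
\begin{equation}\label{symbol}
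\int k_{v,\chi}(x)e^{ix\cdot\zeta}dx=\chi(\zeta')\int v(x_0)e^{i\Re(x_0Q(\zeta))}dx_0 .
\end{equation}
The phase in $I_\chi$ is quadratic in $2d-2$ real variables, and its Hessian has eigenvalues $\pm|x_0|$. The dispersive estimate and integration by parts therefore give, for some $C_0=C_0(\chi)$ and every $L$,
\begin{equation}\label{decay}
|I_\chi(x)|\le C(1+|x_0|)^{1-d},\qquad |I_\chi(x)|\le C_L|x'|^{-L}\quad\text{if }|x'|\ge C_0|x_0|.
\end{equation}

\begin{lem}\label{convolution}
Let $1<p<2$ and suppose that $\vartheta=\frac2p-1>\frac2n$. If $R\ge1$ and $|v|\le R^{-2}1_{\{|x_0|\le R\}}$, then convolution with $k=k_{v,\chi}$ has norm at most $C_{n,p,\chi}R^{d\vartheta-1}$ on $L_p(\C^d;L_p(\M))$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{tomas}
\|k*f\|_{L_2(\C^d;L_p(\M))}\le CR^{-1}\|f\|_{L_p(\C^d;L_p(\M))}.
\end{equation}
By density and linearity, we may assume that $\tau$ is finite and that $f$ is a simple function with values in $\M_+$ and $\int\tau(f^p)=1$. Put $F=f^p$ and $h=\int F+\varepsilon$, where $\varepsilon>0$ is chosen so that $\tau(h)\le2$. For $0\le\Re z\le1$ let
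\[
g_z(x)=h^{-z/4}F(x)^{(1+z)/2}h^{-z/4}.
\]
Then $k*f=h^{\vartheta/4}(k*g_\vartheta)h^{\vartheta/4}$. By H\"older's inequality, $\|(k*f)(x)\|_p\le2\|(k*g_\vartheta)(x)\|_2$.

Let $\kappa=k^\star*k$, where $k^\star(x)=\overline{k(-x)}$. By \eqref{symbol}, $\kappa=k_{v^\star*v,|\chi|^2}$, and $|v^\star*v|\le\pi R^{-2}$. Let $\kappa_0$ be the restriction of $\kappa$ to $\{|x_0|\le1\}$, and for $j\geq1$ let $\kappa_j$ be its restriction to $\{2^{j-1}<|x_0|\le2^j\}$. From \eqref{symbol} and \eqref{decay},
\[
\|\widehat{\kappa_j}\|_\infty\le CR^{-2}4^j,\qquad\|\kappa_j\|_\infty\le CR^{-2}2^{-j(d-1)}.
\]
Since $g_\vartheta$ is self-adjoint, $\|k*g_\vartheta\|_2^2=\sum_j\Phi_j(\vartheta)$, where
\[
\Phi_j(z)=\iint\kappa_j(x-y)\,\tau(g_z(x)g_z(y))\,dx\,dy.
\]
Each $\Phi_j$ is bounded and analytic on the strip.

If $\Re z=0$, then $\|g_z\|_2=1$, and Plancherel's theorem gives $|\Phi_j(z)|\le CR^{-2}4^j$. If $\Re z=1$, put $D(x,y)=\|F(x)^{1/2}h^{-z/2}F(y)^{1/2}\|_2$. Then
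\[
|\tau(g_z(x)g_z(y))|\le D(x,y)D(y,x),\qquad \iint D^2=\tau((h-\varepsilon)^2h^{-1})\le2,
\]
so $|\Phi_j(z)|\le CR^{-2}2^{-j(d-1)}$. The three lines theorem yields $|\Phi_j(\vartheta)|\le CR^{-2}2^{j(2-n\vartheta)}$. Summing over $j$ proves \eqref{tomas}.

Let $k'$ be the restriction of $k$ to $\{|x'|\le C_0R\}$. By \eqref{decay}, $\|k-k'\|_1\le C$. If $f$ is supported in a cube of side $R$, then $k'*f$ is supported in the concentric cube of side $CR$. H\"older's inequality on that cube and \eqref{tomas} give $\|k'*f\|_p\le C(R^{d\vartheta-1}+1)\|f\|_p$. The enlarged cubes of a tiling have bounded overlap, so this bound holds for every $f$. Since $d\vartheta>1$, the lemma follows.
\end{proof}

\begin{lem}\label{twoterm}
Let $|\frac1p-\frac12|<\frac1d$. There are $C$ and $\theta\in(0,1)$, depending only on $n$ and $p$, such that for normalised $\Delta$, for $X\in L_p(\M)$ and for all integers $J\ge0$,
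\[
\|\tD X\|_p\le C\big(2^{-J\theta}\|X\|_p+2^{J(1-\theta)}\|\Delta X\|_p\big).
\]
If $|\frac1p-\frac12|>\frac1n$, one can take $\theta=\theta_p$.
\end{lem}

\begin{proof}
For a unitary matrix $U$, the substitution $(a,b)\mapsto(Ua,\bar Ub)$ preserves $\ell$, and hence $\Delta$ and $\tD$. For any pair of unit vectors, some such substitution makes $a_1b_2\ne0$. By compactness, $\C^n\setminus\{0\}$ has a finite partition into Borel cones such that, on each product of two of the cones, a suitable substitution gives $|a_1|\ge c_n|a|$ and $|b_2|\ge c_n|b|$.

Multiplication by spectral projections of $A$ on the left and of $B$ on the right is contractive and commutes with $\Delta$ and $\tD$. So we may assume that $X$ is supported on one such product. There, put $a'=a/a_1$, $b'=b/b_2$ and
\[
\alpha(a)=\Big(a_2'+\tfrac12\sum_{j\ge3}a_j'^2,\,a_3',\dots,a_n'\Big),\quad
\beta(b)=\Big(-b_1'-\tfrac12\sum_{j\ge3}b_j'^2,\,b_3',\dots,b_n'\Big).
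\]
Extend $\alpha$ and $\beta$ by zero off the cones. They are bounded in terms of $n$. The function $\lambda(a,b)=Q(\alpha(a)-\beta(b))$ satisfies $\ell=a_1b_2\lambda$ on the product of the cones. Hence $X'=A_1XB_2$ satisfies
\begin{equation}\label{chart}
\|X'\|_p\le\|X\|_p,\qquad T_\lambda X'=\Delta X,\qquad\|T_{\bar\lambda}X'\|_p=\|\tD X\|_p .
\end{equation}

We claim that, for $\psi\in C_c^\infty(\C)$,
\begin{equation}\label{multiplier}
\|T_{\psi(R\lambda)}\|_{L_p\to L_p}\le C_{n,p,\psi}R^{1-\theta},\qquad R\ge1.
\end{equation}
First let $p$ be as in Lemma \ref{convolution} and let $\theta=\theta_p$, so that $1-\theta=d\vartheta-1$. Choose $\chi$ equal to $1$ on a ball containing all values of $(\alpha-\beta)'$. By \eqref{symbol},
\[
T_{\psi(R\lambda)}=\int k_{v,\chi}(x)W_x\,dx,\qquad W_xZ=e^{ix\cdot\alpha(A)}Ze^{-ix\cdot\beta(B)},
\]
where $v=R^{-2}v_1(\cdot/R)$ for a Schwartz function $v_1$ depending only on $\psi$. Split $v$ over the disc $|x_0|\le R$ and the annuli $2^{j-1}R<|x_0|\le2^jR$, and apply Lemma \ref{convolution} at scale $2^jR$. The rapid decay of $v_1$ makes the bounds summable. Thus convolution with $k_{v,\chi}$ has norm at most $CR^{1-\theta}$.

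The maps $W_x$ form a continuous group of isometries of $L_p(\M)$. Apply the last bound to $f(y)=1_{\{|y|\le L\}}W_{-y}Z$ and let $L\to\infty$, as in the transference principle \cite{CW}. This proves \eqref{multiplier} for such $p$. Duality gives the conjugate exponents. Interpolation gives the remaining $p$, with some $\theta\in(0,1)$.

Finally, let $\phi\in C_c^\infty(\C)$ equal $1$ on a disc centred at $0$ which contains the range of $\lambda$. Put $\psi_0(z)=\bar z\phi(z)$ and $\psi_1(z)=(\phi(z)-\phi(2z))\bar z/z$. Both belong to $C_c^\infty(\C)$, and
\[
\bar\lambda=2^{-J}\psi_0(2^J\lambda)+\sum_{0\le j<J}\psi_1(2^j\lambda)\,\lambda .
\]
Apply the corresponding operators to $X'$ and use \eqref{chart} and \eqref{multiplier}.
\end{proof}

\section{Proof of necessity in $B(H)$}\label{necI}

Let $n\ge3$, and let $H$ be the $L_2$-space of the unit sphere of $\C^n$. Let $A_j$ be multiplication by $z_j$ and let $B_j=A_j^*$. Thus
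\[
\Delta X=\sum_{j=1}^nA_jXA_j^*,\qquad\tD X=\sum_{j=1}^nA_j^*XA_j .
\]
The space $H$ is the orthogonal sum of the spaces $\Hh_{l,q}$, $l,q\ge0$, of harmonic polynomials homogeneous of degree $l$ in $z$ and $q$ in $\bar z$ (see \cite[Chapter 12]{Rud}). Let $P_{l,q}$ be the corresponding projections. We have
\[
\dim\Hh_{l,q}=\frac{l+q+d}d\binom{l+d-1}{l}\binom{q+d-1}{q},
\]
which is of order $(q+1)^{2d-1}$ for $|l-q|\le2$. Consequently, eigenvalues of size $(q+1)^{-s}$ along one of these diagonals produce singular values of size $k^{-s/(2d)}$.

The next lemma is the classical recurrence for disc polynomials in operator form.

\begin{lem}\label{recurrence}
Let $X=\sum x_{l,q}P_{l,q}$ be bounded. Then $\Delta X$ and $\tD X$ act on $\Hh_{l,q}$ as the scalars
\[
\frac{(q+d)x_{l,q+1}+l\,x_{l-1,q}}{l+q+d}\qquad\text{and}\qquad\frac{(l+d)x_{l+1,q}+q\,x_{l,q-1}}{l+q+d},
\]
respectively.
\end{lem}

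\begin{proof}
Let $f\in\Hh_{l,q}$ and $g_j=\partial_jf/(l+q+d)\in\Hh_{l-1,q}$. The operator $\sum_k\partial_k\bar\partial_k$ sends both $\bar z_jf$ and $|z|^2g_j$ to $\partial_jf$. Hence, on the sphere, $\bar z_jf=f_j+g_j$ with $f_j\in\Hh_{l,q+1}$. By Euler's identity, $\sum z_jg_j=\frac l{l+q+d}f$, and so $\sum z_jf_j=\frac{q+d}{l+q+d}f$. This gives the first formula. The second follows by exchanging $z$ and $\bar z$.
\end{proof}

Define
\[
c_q=(-1)^q\prod_{j=1}^q\frac{j+1}{j+d-1},\qquad e_q=(-1)^q\binom{q+d}d^{-1}.
\]
Then $|c_q|\asymp(q+1)^{2-d}$ and $|e_q|\asymp(q+1)^{-d}$.

\begin{lem}\label{examples}
\textup{(i)} For $X=\sum_{q\ge0}c_qP_{q+1,q}$, we have $\mu(k,X)\asymp k^{-1/p_n}$, $\Delta X=0$ and $\tD X\notin\Sc_2$.

\textup{(ii)} The operator $Y=\sum_{q\ge0}e_qP_{q,q+1}$ satisfies \eqref{star}. Moreover, $\Delta Y$ has rank one and $\mu(k,\tD Y)\asymp k^{-1/r_n}$.

\textup{(iii)} Let $2<p\le p_n$ and $p<\infty$. For each $R\ge2$ there is $X_R$ of finite rank with
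\[
\|X_R\|_p\le CR^{\theta_p}\log R,\qquad\|\Delta X_R\|_p\le CR^{\theta_p-1},\qquad\|\tD X_R\|_p\ge1 .
\]
\end{lem}

\begin{proof}
For $q\ge1$ we have $(q+d-1)c_q+(q+1)c_{q-1}=0$ and $(q+d)e_q+qe_{q-1}=0$. Substituting these relations in Lemma \ref{recurrence} gives
\begin{align*}
\Delta X&=0,&\tD X&=\sum_{q\ge0}\frac{c_q}{q+1}P_{q,q},\\
\Delta Y&=P_{0,0},&\tD Y&=-\sum_{q\ge1}\frac{e_q}qP_{q-1,q+1}.
\end{align*}
The singular values of $X$, $\tD X$, $Y$ and $\tD Y$ are therefore of orders $k^{-\frac12+\frac1d}$, $k^{-\frac12+\frac1{2d}}$, $k^{-\frac12}$ and $k^{-\frac12-\frac1{2d}}$. This proves (i) and (ii).

For (iii), let $\phi$ be a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $X_R=\sum\phi(q/R)c_qP_{q+1,q}$. Since $(2-d)p+2d=p\theta_p\ge0$, we have $\|X_R\|_p^p\le C\sum_{q\le2R}(q+1)^{p\theta_p-1}$, which gives the first bound. By Lemma \ref{recurrence}, $\Delta X_R$ is supported on the spaces $\Hh_{q+1,q-1}$ with $R\le q\le2R+1$, and its eigenvalues are $O(R^{1-d})$. This gives the second bound. The third holds because $\tD X_R$ fixes the constant functions.
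\end{proof}

For $n=3$ the counterexample in (i) is the self-adjoint partial isometry $\sum_q(-1)^qP_{q+1,q}$ on $L_2(S^5)$. It is a complex analogue of the derivative of surface measure, which underlies Schwartz's counterexample to spectral synthesis and the examples in \cite{STT}.

\section{Proof of necessity for type II factors}\label{necII}

We adapt Fefferman's argument for the ball multiplier \cite{Fef71}. It was applied to idempotent Schur multipliers on $\Sc_p$ by Parcet, de la Salle and Tablate \cite{PST}. To separate $L_2$ from all other symmetric spaces, we need a version with a prescribed compression ratio and absolute constants. The next lemma combines Keich's construction \cite{Kei} with C\'ordoba's estimate \cite{Cor}.

Fix $m\ge1$. For $\varepsilon\in\{0,1\}^m$ let
\[
y_\varepsilon(x)=\sum_{j=1}^m\varepsilon_j2^{-j}\Big(x-\frac jm\Big),\qquad v_\varepsilon=\Big(1,\sum_{j=1}^m\varepsilon_j2^{-j}\Big).
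\]
Let $F_\varepsilon$ and $G_\varepsilon$ be the parts of the strip $\{0\le y-y_\varepsilon(x)<2^{-m}\}$ lying over $2\le x\le3$ and $0\le x\le1$, respectively.

\begin{lem}\label{kakeya}
The sets $F_\varepsilon$ are pairwise disjoint. There are sets $G'_\varepsilon\subset G_\varepsilon$ such that $u=\sum1_{G'_\varepsilon}$ satisfies
\[
u\le6m,\qquad\int u\ge\frac12,\qquad\int u^{1/2}\le\Big(\frac3m\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
If $\varepsilon$ and $\varepsilon'$ first differ in position $k$ and $x\ge2$, then $|y_\varepsilon(x)-y_{\varepsilon'}(x)|\ge(x-k/m)2^{-m}\ge2^{-m}$. This proves disjointness.

For $x\in[\frac{k-1}m,\frac km]$ we have $\sum_{j\ge k}2^{-j}|x-j/m|\le2^{2-k}/m$. So the vertical section of $\bigcup G_\varepsilon$ at $x$ has length at most $2^{k-1}(2^{2-k}/m+2^{-m})$. Integrating gives $|\bigcup G_\varepsilon|\le3/m$.

Put $u_0=\sum1_{G_\varepsilon}$, so that $\int u_0=1$. Two strips whose slopes differ by $r2^{-m}$ meet in area $2^{-m}/r$. Hence $\int u_0^2\le1+2\sum_{1\le r<2^m}1/r\le3m$. Take $G'_\varepsilon=G_\varepsilon\cap\{u_0\le6m\}$, and use the Chebyshev and Cauchy--Schwarz inequalities.
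\end{proof}

Write $\omega_t=t^{-1/2}1_{(0,t)}$. In the next lemma, matrix algebras carry the normalised trace $\mathrm{tr}$.

\begin{lem}\label{matrices}
There are absolute constants $c,C$ with the following property. For all $s,t>0$ with $\max(s,t)=1$, there are a matrix $X$ and an elementary operator $\Delta$ of length $3$ with diagonal coefficients such that
\[
\Delta X\sub C\omega_s,\qquad c\,\omega_t\sub\tD X .
\]
\end{lem}

\begin{proof}
Let $t_0=\min(s,t)$ and $m=\lceil1/t_0\rceil$. The sets above lie in $[0,3]\times[-1,4]$. We regard them as subsets of the torus $(\mathbb R/8\mathbb Z)^2$, with normalised Haar measure. Let $\Xi$ be a large square in the dual lattice, and let $P$ be the projection onto the corresponding characters.

Let $V$ be translation by $(0,2^{-m})$, and let $M_f$ be multiplication by $f$. Let $(f_\varepsilon)$ be either of the families $(1_{F_\varepsilon})$ and $(1_{G_\varepsilon'})$, and put $f=\sum f_\varepsilon$. Consider the square matrix of size $2^m|\Xi|$ with blocks
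\[
PM_{f_\varepsilon}V^jP,\qquad0\le j<2^m,\quad\varepsilon\in\{0,1\}^m .
\]
Call it $Z$ for the first family and $W$ for the second.

The vertical translates of a strip are disjoint, so $\sum_\varepsilon M_{f_\varepsilon}V^{j-j'}M_{f_\varepsilon}=\delta_{jj'}M_f$. Hence the matrix has operator norm at most $\|f\|_\infty^{1/2}$. Its $j$-th block row is the product of $PM_{f^{1/4}}$ and the row $(M_{f^{-1/4}f_\varepsilon}V^jP)_\varepsilon$. Each factor has squared Hilbert--Schmidt norm $|\Xi|\int f^{1/2}$. So the normalised trace norm of the matrix is at most $\int f^{1/2}$. By Lemma \ref{kakeya},
\begin{equation}\label{ZW}
Z\sub\omega_1,\qquad W\sub C\omega_{t_0}.
\end{equation}

Index the rows by $(j,\xi)$ and the columns by $(\varepsilon,\eta)$, where $\xi,\eta\in\Xi$. Let $\Delta$ be entrywise multiplication by
\[
\ell=1-i(\xi-\eta)\cdot v_\varepsilon=(1+i\eta\cdot v_\varepsilon)-i\xi_1-i\xi_2(v_\varepsilon)_2 .
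\]
It is invertible and has length $3$. Also $\Omega=2/\ell-1$. Here $1/\ell$, as a function of $\xi-\eta$, is the Fourier symbol of the operator
\[
R_\varepsilon g=\int_0^\infty e^{-r}g(\cdot+rv_\varepsilon)\,dr.
\]
On $G_\varepsilon$ we have $R_\varepsilon1_{F_\varepsilon}\ge e^{-3}$ and $1_{F_\varepsilon}=0$. As $\Xi$ grows, Parseval's identity and dominated convergence give
\[
\mathrm{tr}(W^*T_\Omega Z)\longrightarrow\sum_\varepsilon\langle(2R_\varepsilon-1)1_{F_\varepsilon},1_{G'_\varepsilon}\rangle\ge\frac{e^{-3}}{64}.
\]
Fix $\Xi$ so that $|\mathrm{tr}(W^*T_\Omega Z)|\ge e^{-3}/128$.

If $s=1$, take $X=\Delta^{-1}Z$. Then $\tD X=T_\Omega Z$, and \eqref{ZW} gives
\[
\frac{e^{-3}}{128}\le\int_0^1\mu(W)\mu(\tD X)\le Ct^{-1/2}\int_0^t\mu(\tD X).
\]
This means that $c\,\omega_t\sub\tD X$. If $t=1$, exchange $Z$ with $W$ and $\Delta$ with $\tD$, using $T_\Omega^*=T_{\bar\Omega}$.
\end{proof}

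\begin{lem}\label{onlyL2}
If \eqref{linear} holds for length $3$ in a type \textup{II} factor, then $E=L_2$. If it holds for length $3$ in $\Sc_p$, then $p=2$.
\end{lem}

\begin{proof}
For $\Sc_p$, Lemma \ref{matrices} shows that $(t/s)^{1/p-1/2}$ is bounded over all ratios $t/s$. Hence $p=2$.

Now let $\M$ be of type II. Let $f,g\ge0$ be non-zero step functions with finitely many rational breakpoints, such that $f^2$ and $g^2$ take rational values and $\|f\|_2=\|g\|_2$. If $\tau(1)=1$, assume also that their supports have measure at most $1/2$. After subdividing the steps, we can write
\[
f=\sum_iw_i|I_i|^{-1/2}1_{I_i},\qquad g=\sum_iw_i|J_i|^{-1/2}1_{J_i},
\]
with the same numbers $w_i>0$. Here each of the families $(I_i)$ and $(J_i)$ consists of disjoint intervals of rational length.

Choose orthogonal projections $e_i\in\M$ with $\tau(e_i)=\max(|I_i|,|J_i|)$. Apply Lemma \ref{matrices} with $s=|I_i|/\tau(e_i)$ and $t=|J_i|/\tau(e_i)$ to obtain $X_i$ and $\Delta_i$, and embed the matrix algebra unitally in $e_i\M e_i$. Let the coefficients of $\Delta$ be the direct sums of those of the $\Delta_i$, and put $X=\sum w_i\tau(e_i)^{-1/2}X_i$. Then $\Delta X\sub Cf$ and $cg\sub\tD X$. All the singular value functions involved have rational breakpoints. Therefore \eqref{linear} gives $c\|g\|_E\le Cc_E\|f\|_E$, and the same holds with $f$ and $g$ exchanged.

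Taking for $g$ a multiple of $1_{(0,1/2)}$, we conclude that $\|f\|_E\asymp\|f\|_2$ for all step functions with rational values and breakpoints. In the II$_1$ case, the restriction on the support is removed by splitting $f$ in two.

A non-increasing non-negative function is almost everywhere an increasing limit of such step functions, so $E\subset L_2$. If the function belongs to $L_2$, the approximating sequence is Cauchy in $E$, and completeness gives $L_2\subset E$. The norms are equivalent by the same estimates.
\end{proof}

\end{document}
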